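\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp Bounds for the Correlated Binomial Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchard, Cohen and Kontorovich (COLT 2024) studied the expected sup-norm error $\Delta_n(\mu)$ of the empirical mean of a distribution $\mu$ on $\{0,1\}^\N$ with dependent coordinates. They showed that covariance does not decide whether $\Delta_n(\mu)\to0$, gave a sufficient condition, and asked whether it is necessary. We determine $\Delta_n(\mu)$ up to universal constants for every $\mu$ and $n$. The formula involves a Gaussian width, which depends only on the covariance, and the order of a cover by rare events in several samples. We deduce a covering condition that is necessary and sufficient for convergence. We show that their condition is not necessary, even when $\Delta_n(\mu)=O(n^{-1/2})$. We also prove their conjecture that moments of any fixed order fail to decide convergence, and we obtain the optimal form of their two $\xi$-covering-number bounds.
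\end{abstract}

\section{Introduction}

\citet{CK} posed the following question. Let $X^{(1)},X^{(2)},\dots$ be independent copies of $X\sim\mu$, where $\mu$ is a probability measure on $\Omega:=\{0,1\}^\N$. Put $p:=\E X$ and $\hat p:=n^{-1}\sum_{l\le n}X^{(l)}$, so that each $n\hat p_i$ is binomial. How does
\[
\Delta_n(\mu):=\E\sup_{i\in\N}|\hat p_i-p_i|
\]
depend on $\mu$ and $n$? For product measures with $\frac12\ge p_1\ge p_2\ge\cdots$, they proved that $\Delta_n\to0$ exactly when $\sup_i\log(i+1)/\log(1/p_i)<\infty$. \citet{BV} then found the order of $\Delta_n$ for every $n$.

Dependent coordinates were taken up by \citet{BCK}. They constructed two measures with the same moments up to order three, with $\Delta_n\to0$ for one and $\Delta_n\to\frac12$ for the other, and conjectured that such pairs exist for every order. They also gave bounds through the covering numbers $\Ncal_\xi$ of $\xi(i,j):=\P(X_i\ne X_j)$:
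\begin{equation}\label{eq:old}
\Ncal_\xi(\eps)=\infty\ \Longrightarrow\ \Delta_n\ge\frac{\eps^2}{6},
\qquad\qquad
\Delta_n\lesssim\sqrt{\frac{\log(n(1+C_\mu))}{n}},
\end{equation}
where $C_\mu:=\int_0^1\Ncal_\xi(\eps)\,d\eps$. Their most general sufficient condition for $\Delta_n\to0$ is the following.

\paragraph{Condition (SC).} \emph{The space $(\N,\xi)$ is totally bounded, and for some integer $K$ and every $\eps>0$ one can find a finite $J\subset\N$ and events $(E_k)_{k\ge1}$ such that}
\begin{itemize}
\item \emph{$\sup_k\P(E_k)\le\eps$ and $\sup_k\log(k+1)/\log(1/\P(E_k))<\infty$;}
\item \emph{for each $i$ there is $j\in J$ for which $\{X_i\ne X_j\}$ lies in a union of at most $K$ of the $E_k$.}
\end{itemize}
They left open the characterization of convergence, and asked in particular whether (SC) is necessary.

General empirical process theory gives abstract answers to part of this problem. Convergence means that the events $\{X_i=1\}$ form a Glivenko--Cantelli class for $\mu$. This property was characterized through random entropy by \citet{VC}, and through shattering by \citet{T87}, who also identified the limiting discrepancy. For fixed $n$, the best general result is the decomposition theorem of \citet[Theorem 6.8.3]{T21}, which builds on \citet{BM}. It says that \emph{some} splitting of the class into a part controlled by chaining and a part without cancellation is optimal up to constants. Processes without cancellation were described through small covers by \citet{T06} for sets and by \citet{PP} for functions. These results do not say which splitting to use, and they do not address (SC).

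\paragraph{Our contributions.}
Theorem~\ref{thm:sharp} gives the order of $\Delta_n(\mu)$ for all $\mu$ and $n$. It sharpens the decomposition theorem for binary processes: rounding to a $\xi$-net at a single scale is an optimal splitting, and the cost of each part is given by a function of the scale that does not involve $n$. Theorem~\ref{thm:char} characterizes convergence by a variant of (SC) that uses one event in several samples, and also by a recursively defined dimension. Theorem~\ref{thm:SC} answers the question about (SC) in the negative, and shows that no bounded number of samples repairs it. Theorem~\ref{thm:moments} proves the conjecture on moments. Theorem~\ref{thm:cover} replaces both bounds in \eqref{eq:old} by optimal ones.

\paragraph{Notation.}
The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants. Countable index sets are identified with $\N$, repeating a coordinate if necessary. We write $D_{ij}:=\{x\in\Omega:x_i\ne x_j\}$, so that $\xi(i,j)=\mu(D_{ij})$, and $\Dcal_\eps:=\{D_{ij}:\xi(i,j)\le\eps\}$. A set of indices is \emph{$\eps$-separated} if its distinct elements are at distance greater than $\eps$. A \emph{subtuple} is obtained from a tuple by deleting entries. With independent uniform signs $\sigma_l$, we put
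\[
R_n:=\E\sup_i\Big|\sum_{l\le n}\sigma_lX_i^{(l)}\Big|.
\]
By Jensen's inequality $\Delta_n$ is non-increasing in $n$. Its limit is denoted $\Delta_\infty$.

\section{Main results}

Two functions of a scale $\eps>0$ enter the first result. Let $G$ be the centered Gaussian process with the same covariance as $X$, and put
\[
w(\eps):=\sup\Big\{\E\max_{j\in J}|G_j| : J\subset\N\text{ finite and $\eps$-separated}\Big\}.
\]
The second function records what the covariance misses.

\begin{definition}
An \emph{$(r,\theta)$-cover} of a family $\Dcal$ of events consists of events $E_s\subset\Omega^s$, $r\le s\le 2r$, with $\mu^s(E_s)\le\theta^s$, such that for every $D\in\Dcal$, each tuple in $D^{2r}$ has a subtuple in one of the $E_s$. Let $\kappa(\eps)$ be the least integer $r\ge1$ for which $\Dcal_\eps$ has an $(r,20\eps)$-cover, or $\infty$ if there is none.
\end{definition}

Replacing $X_i$ by $1-X_i$ does not change $\Delta_n$, so the normalization below costs nothing.

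\begin{theorem}[Sharp bounds]\label{thm:sharp}
Suppose that $p_i\le\frac12$ for all $i$, and let $\bar p:=\P(\exists i:X_i=1)$. For every $n\ge1$,
\[
\Delta_n(\mu)\ \asymp\ \bar p\,\wedge\,\inf_{\eps>0}\left\{\eps+\frac1n\left(\frac{w(\eps)^2}{\eps}+\kappa(\eps)\right)\right\}.
\]
\end{theorem}

The proof is in Section~\ref{sec:sharp}. As an illustration, take $d\ge2$ independent coordinates of mean $p$, and $\eps\ge2p$. The event $E_r=\bigcup_{i,j}D_{ij}^r$ has measure at most $d^2(2p)^r$, so $\kappa(\eps)\le\lceil2\log d/\log(10\eps/p)\rceil$. This accounts for the Poisson-type term in \citet{BV}. We also obtain a criterion for the parametric rate, in the spirit of the description of Donsker classes of sets in \citet{T88}.

\begin{corollary}\label{cor:rate}
If all $p_i\le\frac12$, then $\Delta_n=O(n^{-1/2})$ if and only if $w(\eps)=O(1)$ and $\kappa(\eps)=O(1/\eps)$ as $\eps\to0$.
\end{corollary}

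It would be simpler to forbid deletions. That amounts to replacing $\kappa(\eps)\,$ by the least $r$ such that $\mu^r(\bigcup_{D\in\Dcal_\eps}D^r)\le(20\eps)^r$, which we call $\kappa_0(\eps)$. This cannot be done.

\begin{proposition}\label{prop:del}
The lower bound in Theorem~\ref{thm:sharp} is false with $\kappa_0$ in place of $\kappa$.
\end{proposition}

For convergence alone, deletions are not needed. There is also a criterion that involves no choice of cover. For $V\subset\N$, $x\in\Omega$ and $b\in\{0,1\}$, let $V^{x,b}:=\{i\in V:x_i=b\}$. Set $\dim_\eps\emptyset=-1$, declare $\dim_\eps V\ge0$ when $V\ne\emptyset$, and for $m\ge0$ declare
\[
\dim_\eps V\ge m+1\quad\iff\quad\mu\{x:\ \dim_\eps V^{x,0}\ge m\text{ and }\dim_\eps V^{x,1}\ge m\}>\eps .
\]
This is the recursion of \citet{L88}, with one splitting point replaced by a set of splitting points of measure greater than $\eps$. By induction, the condition $\dim_\eps V\ge m$ is Borel in $V$ and monotone in $V$, $m$ and $\eps$. Let $\eps^*:=\inf\{\eps>0:\dim_\eps\N<\infty\}\in[0,1]$.

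\begin{theorem}[Characterization of convergence]\label{thm:char}
For every $\mu$ we have $\eps^*/2\le\Delta_\infty\le\eps^*$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta_n(\mu)\to0$.
\item[(b)] For every $\eps>0$ there are a finite $J\subset\N$, an integer $r$ and one event $E\subset\Omega^r$ with $\mu^r(E)\le\eps^r$, such that for each $i$ there is $j\in J$ with $D_{ij}^r\subset E$.
\item[(c)] $\dim_\eps\N<\infty$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:char}. Condition (b) trades the many events of (SC) for several samples, and our next result shows that the trade is unavoidable. Let (SC$_r$) denote (SC) with the $E_k$ taken in the $r$-fold product of the probability space, and with $\{X_i\ne X_j\}^r$ in place of $\{X_i\ne X_j\}$. Thus (SC$_1$) is (SC).

\begin{theorem}[(SC) is not necessary]\label{thm:SC}
For every $r\ge1$ there is a measure $\mu$ with $\Delta_n(\mu)=O(n^{-1/2})$ that violates (SC$_r$). In fact, the required events do not exist for any $K$ and $\eps$ with $K\eps\le(16r)^{-r}$, even if the centers $(X_j)_{j\in J}$ are replaced by finitely many arbitrary random variables. The same $\mu$ satisfies condition (b) with $r+1$ samples for every $\eps$.
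\end{theorem}

The coordinates of $\mu$ are indicators of cliques in sparse quasirandom $(r+1)$-uniform hypergraphs. Sparsity prevents $r+1$ samples from lying in one clique, while quasirandomness hides the cliques from events in $r$ samples. See Section~\ref{sec:SC}.

\begin{theorem}[No fixed order of moments suffices]\label{thm:moments}
For every $k\ge1$ there are measures $\mu,\nu$ with the same $k$-dimensional marginals such that $\Delta_n(\mu)\le n^{-1/2}$ and $\Delta_n(\nu)=1$ for all $n$.
\end{theorem}

This is proved in Section~\ref{sec:moments}. Finally we return to \eqref{eq:old}. Let $L_\mu$ be the supremum, over finite $I\subset\N$, of the length of a shortest path through all points of $(I,\xi)$.

\begin{theorem}[Optimal covering-number bounds]\label{thm:cover}
For every $\mu$ and $n$:
\begin{enumerate}
\item[(i)] if $\Ncal_\xi(\eps)=\infty$, then $\Delta_n(\mu)\ge\eps$;
\item[(ii)] $\Delta_n(\mu)\lesssim\sqrt{\log(2+L_\mu)/n}$, and $L_\mu\le4C_\mu$.
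\end{enumerate}
\end{theorem}

Section~\ref{sec:cover} contains the proof, with examples showing that (i) is sharp and that (ii) is sharp up to a constant.

\paragraph{Open problem.}
The definition of $\kappa$ still requires a choice of cover, and Proposition~\ref{prop:del} rules out only the most obvious substitute. Can $\kappa$ be replaced in Theorem~\ref{thm:sharp} by a recursively defined quantity like $\dim_\eps$?

\section{Proof of Theorem~\ref{thm:sharp} (Sharp bounds)}\label{sec:sharp}

\paragraph{Preliminaries.}
We use the standard symmetrization, contraction, Sudakov and Sudakov--Fernique inequalities \citep[Chapters 3, 4 and 6]{LT}.

\begin{lemma}\label{lem:sym}
For every $\mu$ we have $R_n\le2n\Delta_n+\sqrt n$ and
\begin{equation}\label{eq:U}
\E\sup_{i,j}\Big|\sum_{l\le n}\one_{D_{ij}}(X^{(l)})-n\xi(i,j)\Big|\le8R_n .
\end{equation}
If all $p_i\le\frac12$, then $R_n\le4n\Delta_n$.
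\end{lemma}

\begin{proof}
Desymmetrization gives $R_n\le2n\Delta_n+\sup_ip_i\,\E|\sum_l\sigma_l|$, which proves the first bound. If $p_i\le\frac12$, Jensen's inequality conditionally on the signs gives
\[
2n\Delta_n\ge\E\Big|\sum_l\sigma_l\,|X_i^{(l)}-X_i^{(n+l)}|\Big|\ge2p_i(1-p_i)\,\E\Big|\sum_l\sigma_l\Big|\ge p_i\,\E\Big|\sum_l\sigma_l\Big|,
\]
which proves the last. For \eqref{eq:U}, write $\one_{D_{ij}}(x)=|x_i-x_j|$. Symmetrization, contraction and the triangle inequality each cost a factor $2$.
\end{proof}

Both parts of the next lemma are due to Talagrand. For finite $T\subset\{0,1\}^n$ and independent standard Gaussians $g_l$, put $g(T):=\E\max_{t\in T}\sum_lg_lt_l$ and $b(T):=\E\max_{t\in T}\sum_l\sigma_lt_l$.

\begin{lemma}\label{lem:chain}
(a) Let $Y,H$ be centered processes on a finite set $T$, with $H$ Gaussian. If
\[
\log\E e^{\lambda(Y_s-Y_t)}\le\lambda^2\,\E(H_s-H_t)^2\qquad(s,t\in T,\ |\lambda|\le1/a),
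\]
then $\E\max_TY\lesssim\E\max_TH+a\log|T|$.

(b) For $T\subset\{0,1\}^n$ we have $g(T)\lesssim b(T)+\sqrt{b(T)\log|T|}$.
\end{lemma}

\begin{proof}
(a) Let $d_2(s,t)=2\|H_s-H_t\|_2$ and $d_1(s,t)=2a\one[s\ne t]$. By Chernoff's bound, $\P(|Y_s-Y_t|\ge u)\le2\exp(-\min\{u^2/d_2^2,u/d_1\})$. Generic chaining for such tails gives $\E\max Y\lesssim\gamma_2(T,d_2)+\gamma_1(T,d_1)$, and the majorizing measure theorem gives $\gamma_2(T,d_2)\lesssim\E\max H$ \citep[Chapters 2 and 4]{T21}. Also $\gamma_1(T,d_1)\lesssim a\log|T|$.

(b) Assume $|T|\ge2$, so that $b(T)>0$. Split $g_l=g_l\one[|g_l|\le A]+g_l'$. By contraction, the bounded parts contribute at most $A\,b(T)$ to $g(T)$. For $|\lambda|\le A/4$ we have $|\lambda g_l'|\le g_l^2/4$, whence
\[
\E e^{\lambda g_l'}\le1+\lambda^2\eta_A^2,\qquad \eta_A^2:=\E\big[g_1^2e^{g_1^2/4}\one[|g_1|>A]\big].
\]
Part (a) gives $g(T)\le A\,b(T)+C\eta_A\,g(T)+C\log|T|/A$ with $C$ universal. Since $\eta_A\to0$, there is a universal $A_0$ with $C\eta_{A_0}\le\frac12$. Take $A=A_0\vee\sqrt{\log|T|/b(T)}$.
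\end{proof}

\paragraph{Covers and occupancy.}
For a countable nonempty family $\Dcal$ of events, let
\[
Z(x^1,\dots,x^m):=\max_{D\in\Dcal}\#\{l:x^l\in D\},\qquad Z_n(\Dcal):=Z(X^{(1)},\dots,X^{(n)}).
\]
Part (b) below is a version of the small-cover theorem of \citet{T06}, with control of the lengths of the tuples. Its proof adapts the minimum fragment idea of \citet{PP}.

\begin{lemma}\label{lem:occ}
(a) If $\Dcal$ has an $(r,\theta)$-cover, then $\E Z_n(\Dcal)\lesssim r+n\theta$.

(b) If $r\ge4$ is an integer and $\E Z_n(\Dcal)\le r/2$, then $\Dcal$ has an $(r,4r/n)$-cover.
\end{lemma}

\begin{proof}
(a) Since $Z_n\le n$, we may assume $0<\theta\le r/(4e)$. Put $m=\lfloor r/(4e\theta)\rfloor\ge r/(8e\theta)$. Then
\[
\sum_{s=r}^{2r}\binom ms\theta^s\le\sum_{s\ge r}(em\theta/r)^s\le\tfrac13 .
\]
If $Z_m\ge2rk$, there are $k$ disjoint subsets of $[m]$, each indexing a tuple in one of the $E_s$. Independence and a union bound give $\P(Z_m\ge2rk)\le3^{-k}$, so $\E Z_m\le3r$. By subadditivity, $\E Z_n\le3r\lceil n/m\rceil\le3r+24e\,n\theta$.

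(b) Call a position of a tuple \emph{essential} if deleting that entry lowers $Z$. An essential position belongs to every set of positions attaining the maximum, so there are at most $Z$ of them. For $W\in\Omega^n$, let $E_s(W)$ be the set of $S\in\Omega^s$ such that $Z(W,S)=2r$ and all positions of $S$ are essential in $(W,S)$. For $W\sim\mu^n$, exchangeability of the $n+s$ entries gives
\[
\E\,\mu^s(E_s(W))\le\binom{2r}{s}\Big/\binom{n+s}{s}\le(2r/n)^s .
\]
With $\theta=4r/n$, it follows that $\E\sum_{s=r}^{2r}\theta^{-s}\mu^s(E_s(W))\le\frac18$. By Markov's inequality, we can fix $W$ such that this sum is at most $1$ and $Z(W)\le r$.

Now take $D\in\Dcal$ and a tuple in $D^{2r}$. Among its subtuples $S$ with $Z(W,S)\ge2r$, which include the whole tuple, choose a minimal one. Adding an entry raises $Z$ by at most one. Hence $S$ has length $s\ge r$, and minimality gives $S\in E_s(W)$. So the $E_s(W)$ form the required cover.
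\end{proof}

\paragraph{Bounding $w$ and $\kappa$.}
The next lemma needs no normalization of $p$.

\begin{lemma}\label{lem:lower}
There is a universal $C\ge48$ with the following property. Let $R:=R_n\vee1$ and $\eps\ge CR/n$. Then $\eps$-separated sets have at most $2^n$ elements, and
\[
w(\eps)\lesssim R/\sqrt n,\qquad\kappa(\eps)\le5n\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, $\E Z_n(\Dcal_\eps)\le n\eps+8R\le2n\eps$. Lemma~\ref{lem:occ}(b) with $r=\lceil4n\eps\rceil\le5n\eps$ gives the bound on $\kappa$.

Let $J$ be finite and $\eps$-separated. Put $v_j:=(X_j^{(l)})_{l\le n}$ and $T:=\{v_j:j\in J\}$. By Markov's inequality, we can fix a sample for which the supremum in \eqref{eq:U} is at most $24R$ and $b(T)\le3R$. For distinct $i,j\in J$,
\begin{equation}\label{eq:dist}
\|v_i-v_j\|_2^2\ge n\xi(i,j)-24R\ge n\xi(i,j)/2>n\eps/2 .
\end{equation}
In particular $|J|=|T|\le2^n$. Sudakov's inequality gives $\sqrt{n\eps\log|T|}\lesssim g(T)$, and hence
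\[
\sqrt{b(T)\log|T|}\lesssim\sqrt{R/(n\eps)}\;g(T)\le g(T)/\sqrt C .
\]
For $C$ large enough, this term is absorbed in Lemma~\ref{lem:chain}(b), leaving $g(T)\lesssim R$. Since $\E(G_i-G_j)^2\le\xi(i,j)$, \eqref{eq:dist} and the Sudakov--Fernique inequality yield $\sqrt n\,\E\max_JG_j\lesssim R$.

It remains to insert absolute values. For any $i\in J$ we have $\E\max_J|G_j|\le2\E\max_JG_j+\sqrt{p_i}$. The sum $S=\sum_l\sigma_lX_i^{(l)}$ has $\E S^2=v:=np_i$ and $\E S^4\le v+3v^2$. If $v\ge1$, H\"older's inequality gives $R\ge\E|S|\ge\sqrt v/2$. So $\sqrt{np_i}\le2R$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $F_n$ for the infimum in the statement.

\emph{Upper bound.} Clearly $\Delta_n\le2\bar p$. Fix $\eps$ with $w(\eps)$ and $\kappa(\eps)$ finite. The normalization gives $|p_i-p_j|\le\xi(i,j)\wedge\frac12$, so
\[
\E(G_i-G_j)^2=\xi(i,j)-(p_i-p_j)^2\ge\xi(i,j)/2 .
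\]
By Sudakov's inequality, every finite $\eps$-separated $J$ has $\log|J|\lesssim w(\eps)^2/\eps$. So there is a finite maximal one, and every index is within $\eps$ of it. For this $J$,
\begin{equation}\label{eq:split}
\sup_i|\hat p_i-p_i|\le\max_{j\in J}|\hat p_j-p_j|+Z_n(\Dcal_\eps)/n+\eps .
\end{equation}
Apply Lemma~\ref{lem:chain}(a) with $a=2$ to the variables $\pm n(\hat p_j-p_j)$ and $\pm\sqrt n\,G_j$, $j\in J$. Its hypothesis holds because $e^x\le1+x+x^2$ for $|x|\le1$. We get
\[
\E\max_{j\in J}|\hat p_j-p_j|\lesssim\frac{w(\eps)}{\sqrt n}+\frac{\log(2|J|)}{n}\lesssim\eps+\frac{w(\eps)^2}{n\eps}+\frac1n .
\]
Lemma~\ref{lem:occ}(a) gives $\E Z_n(\Dcal_\eps)\lesssim\kappa(\eps)+n\eps$. Since $\kappa\ge1$, we conclude that $\Delta_n\lesssim F_n$.

\emph{Lower bound.} Lemma~\ref{lem:lower} with $\eps=CR/n$ and Lemma~\ref{lem:sym} give $F_n\lesssim R/n\lesssim\Delta_n\vee\frac1n$. A nonempty sum of independent signs has expected absolute value at least $1$, so
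\[
4n\Delta_n\ge R_n\ge1-(1-\bar p)^n\gtrsim1\wedge n\bar p .
\]
Thus $\bar p\lesssim\Delta_n$ if $\bar p\le1/n$, and $F_n\lesssim\Delta_n$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
For sufficiency take $\eps=n^{-1/2}$ in Theorem~\ref{thm:sharp}. Conversely, if $R_n\vee1\le A\sqrt n$ for all $n$, apply Lemma~\ref{lem:lower} with $n=\lceil(CA/\eps)^2\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:del}]
Let $m\ge3$ and $n=(20m)^m$. Take independent Bernoulli$(1/n)$ variables $B_1,\dots,B_{2^m}$ and an independent $Y$ uniform on $[n^2]$. With $B_0=0$, define
\[
X_{a,y}:=B_a\vee\one[Y=y],\qquad0\le a\le2^m,\quad0\le y\le n^2 .
\]
Here $\bar p=1$, and all means are at most $3/(2n)$. Among $n$ samples, some $B_a$ equals $1$ at least $k$ times with probability at most $2^m/k!$. Some value of $Y$ occurs at least $k$ times with probability at most $n^{2-k}/k!$. Therefore $\Delta_n\lesssim m/(n\log m)$.

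We claim that $\eps+w(\eps)^2/(n\eps)+\kappa_0(\eps)/n\gtrsim m/n$ for every $\eps$. This is clear for $\eps\ge m/n$. For $\eps<3/(2n)$, the coordinates $B_1,\dots,B_{2^m}$ are $\eps$-separated, so $w(\eps)^2\gtrsim m/n$. In the remaining range, $\Dcal_\eps$ contains every event $\{X_{1,y}=1\}$. Any $r$-tuple whose first $r-1$ entries have $B_1=1$ lies in the $r$th power of one of these events. So $r=\kappa_0(\eps)$, if finite, satisfies $n^{1-r}\le(20m/n)^r$, that is, $r\ge m$. The claim follows, and we let $m\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:char} (Characterization of convergence)}\label{sec:char}

\paragraph{Equivalence of (a) and (b).}
Assume (b). The family of the chosen sets $D_{ij}$ has an $(r,\eps)$-cover, with $E_r=E$ and the other $E_s$ empty. Each of these sets has measure at most $\eps$. Arguing as in \eqref{eq:split} and using Lemma~\ref{lem:occ}(a), we get $\Delta_n\lesssim|J|/\sqrt n+r/n+\eps$. This proves (a).

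Assume (a), so that $R_n/n\to0$ by Lemma~\ref{lem:sym}. Given $\eps\le1$, put $\eta=\eps^2/80$. By Lemma~\ref{lem:lower}, there is a finite maximal $\eta$-separated set $J$, and $r:=\kappa(\eta)$ is finite. Let $E:=\bigcup_{D\in\Dcal_\eta}D^{2r}$. A union bound over subtuples gives $\mu^{2r}(E)\le4^r(20\eta)^r=\eps^{2r}$. This is (b), with $2r$ samples.

It remains to prove $\eps^*/2\le\Delta_\infty\le\eps^*$, which also gives the equivalence of (a) and (c).

\paragraph{Upper bound.}
We combine the algorithm of \citet{L88} with sample compression \citep{LW}, while abstaining on a set of small measure. Abstention of this kind is used for online prediction by \citet{GHMS}.

Suppose $d:=\dim_\eps\N<\infty$. For nonempty $V$ with $\dim_\eps V=m$, define
\[
u_V(x):=\one[\dim_\eps V^{x,1}\ge m],\qquad\ell_V(x):=u_V(x)\,\one[\dim_\eps V^{x,0}<m],
\]
and put $u_\emptyset=\ell_\emptyset=0$. By the definition of the dimension, $\E[u_V(X)-\ell_V(X)]\le\eps$. Moreover, if $x_i\notin[\ell_V(x),u_V(x)]$, then $\dim_\eps V^{x,x_i}<m$.

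Fix $i$ and a sample of size $2n$. Start with $V=\N$, and as long as some sample point $x$ has $x_i\notin[\ell_V(x),u_V(x)]$, replace $V$ by $V^{x,x_i}$. The set always contains $i$, so the process stops after at most $d$ steps. The final set is specified by a sequence $\tau$ of at most $d$ pairs, each consisting of a position in $[2n]$ and a label. There are at most $(4n+1)^d$ such sequences. Writing $V_\tau$ for the set specified by $\tau$, we obtain
\[
\sup_i\sum_{l\le n}\big(X_i^{(l)}-X_i^{(n+l)}\big)\le\max_\tau\sum_{l\le n}\big(u_{V_\tau}(X^{(l)})-\ell_{V_\tau}(X^{(n+l)})\big),
\]
and likewise with the two halves exchanged.

For fixed $\tau$, condition on the points at its positions. Apart from at most $d$ terms, the summands on the right are then independent, lie in $[-1,1]$, and have mean at most $\eps$. Symmetrization, Hoeffding's inequality and a union bound give
\[
\Delta_n\le\eps+\frac dn+C\sqrt{\frac{(d+1)\log(4n+1)}{n}} .
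\]
Hence $\Delta_\infty\le\eps^*$.

\paragraph{Lower bound.}
We use random labels, as in \citet{BPS}. Suppose $\dim_\eps\N=\infty$ and fix $n$. Starting from $V_0=\N$, we construct sets with $\dim_\eps V_l\ge n-l$. Given $V_{l-1}$, the set
\[
B_l:=\{x:\dim_\eps V_{l-1}^{x,b}\ge n-l\text{ for }b=0,1\}
\]
has measure greater than $\eps$. If $X^{(l)}\in B_l$, call $l$ \emph{active}, and let $V_l$ consist of the $i\in V_{l-1}$ with $X_i^{(l)}=\one[\sigma_l=1]$. Otherwise let $V_l=V_{l-1}$. Finally put $i:=\min V_n$.

Flipping the sign at an inactive step changes neither $i$ nor the set of active steps. Therefore
\[
\E\,\sigma_lX_i^{(l)}=\P(l\text{ is active and }\sigma_l=1)\ge\eps/2 ,
\]
and $R_n\ge n\eps/2$. On the other hand, splitting the sample according to the signs gives $R_n\le2\E[M\Delta_M]+\sqrt n$, where $M\sim\operatorname{Binomial}(n,\frac12)$. Dividing by $n$ and letting $n\to\infty$ gives $\eps/2\le\Delta_\infty$. \qed

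\section{Proof of Theorem~\ref{thm:SC} ((SC) is not necessary)}\label{sec:SC}

Fix $r\ge1$. For a prime $q$ and $U=\F_q^N$, define the symmetric multilinear form
\[
\Lambda(y^0,\dots,y^r):=\sum_{a=1}^Ny_a^0y_a^1\cdots y_a^r .
\]
A set $A\subset U$ is a \emph{clique} if $\Lambda$ vanishes on every $r+1$ distinct elements of $A$. In particular, the empty set and all singletons are cliques. The next lemma rests on the discrepancy argument of \citet{BNS}.

\begin{lemma}\label{lem:quasi}
Given $q$ and $m\ge r+1$, the following holds for $N$ large enough. Let $y^1,\dots,y^m$ be independent and uniform on $U$, and let $Q$ be the event that $\Lambda(y^I)=0$ for all $I\subset[m]$ with $|I|=r+1$. Then $\P(\Lambda(y^1,\dots,y^{r+1})=0)\le2/q$ and $\P(Q)>0$. Moreover, for every $f:U^r\to[0,1]$ with mean $u$ and all disjoint $r$-sets $I_1,\dots,I_v\subset[m]$ with $v\ge2$,
\[
\E\Big[\prod_{a\le v}f(y^{I_a})\,\Big|\,Q\Big]\le4u^{v-1}.
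\]
\end{lemma}

\begin{proof}
Let $\chi(z)=e^{2\pi\mathrm iz/q}$ and $c\in\F_q\setminus\{0\}$. Let $h$ be a product of functions bounded by $1$, each of which omits at least one of $r+1$ independent uniform variables $z^0,\dots,z^r$. Apply the Cauchy--Schwarz inequality once for each variable. Each application duplicates that variable and removes the factors omitting it. Differences of independent uniform vectors are uniform, so multilinearity gives
\begin{equation}\label{eq:box}
\big|\E[\chi(c\Lambda(z))h(z)]\big|^{2^{r+1}}\le\E\chi(c\Lambda(z))=\big(1-(1-1/q)^r\big)^N .
\end{equation}
Put $\Gamma=q^{\binom m{r+1}}$. Choose $N$ so large that \eqref{eq:box} bounds $|\E[\chi(c\Lambda)h]|$ by $\Gamma^{-m-1}$. The first claim follows from $\one[\Lambda=0]=q^{-1}\sum_c\chi(c\Lambda)$.

Let $F=\prod_af(y^{I_a})$, and expand
\[
\Gamma\one_Q=\sum_{(c_I)}\prod_I\chi(c_I\Lambda(y^I)).
\]
In a term with some $c_I\ne0$, condition on the variables outside $I$. Every other character, and every factor of $F$, omits a variable in $I$. So \eqref{eq:box} applies, and $|\Gamma\,\E[\one_QF]-u^v|\le\Gamma^{-m}$. The same argument with $F=1$ gives $\Gamma\,\P(Q)\ge\frac12$.

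If $u\le1/\Gamma$, then $\Gamma\,\E[\one_QF]\le\Gamma u^v\le u^{v-1}$. Otherwise $\Gamma^{-m}\le u^v$, and $\Gamma\,\E[\one_QF]\le2u^v$. Divide by $\Gamma\,\P(Q)$.
\end{proof}

\paragraph{Construction.}
For each $m\ge r+1$, choose a prime $q_m\ge2^m$ and a space $U_m=\F_{q_m}^{N_m}$ as in Lemma~\ref{lem:quasi}. Let the $Y_m$ be independent and uniform on $U_m$. Let $\mu$ be the law of
\[
X_{m,A}:=\one[Y_m\in A],\qquad m\ge r+1,\quad A\subset U_m\text{ a clique with }|A|\le m .
\]
We call $m$ the \emph{level} of this coordinate. Its mean is at most $m2^{-m}$.

\paragraph{The rate of convergence.}
If $r+1$ samples of $Y_m$ lie in one clique, then two of them coincide or $\Lambda$ vanishes on them. This has probability $O_r(2^{-m})$. Hence the event $H_M\subset\Omega^{r+1}$ that some coordinate of level above $M$ equals $1$ in all $r+1$ samples has measure $O_r(2^{-M})$. This already gives condition (b) with $r+1$ samples: take $E=H_M$ with $M$ large, and let $J$ consist of the levels up to $M$, which include a zero coordinate.

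Now take $M=\lceil(r+2)\log_2n\rceil$. With probability $1-O_r(1/n)$, no $r+1$ of the $n$ samples form a tuple in $H_M$. Then all empirical means above level $M$ are at most $r/n$. The true means there are $O(1/n)$. So these levels contribute $O_r(1/n)$ to $\Delta_n$.

At a level $m\le M$, put $u=1/|U_m|\le2^{-m}$, and let $\hat u_y$ be the empirical frequency of $y\in U_m$. We have $\sum_y\E(\hat u_y-u)^4\le3u/n^2+1/n^3$. So this level contributes at most
\[
m\,\E\max_y|\hat u_y-u|\le m\big(2\cdot2^{-m/4}n^{-1/2}+n^{-3/4}\big).
\]
Summing over $m\le M$ gives $\Delta_n(\mu)=O_r(n^{-1/2})$.

\paragraph{Failure of (SC$_r$).}
Work on any probability space carrying $X$. Each $Y_m$ is a function of $X$, because singletons are cliques. Suppose that finitely many centers $(W_j)_{j\in J}$ and events $(E_k)$ meet the requirements of (SC$_r$), with $K\eps\le(16r)^{-r}$. The logarithmic condition implies $\sum_k\P^r(E_k)^t<\infty$ for some $t$.

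Let $v$ be large and put $m=2Kvr$. If $W_j$ is the center assigned to a coordinate $(m,A)$, then $\P(X_{m,A}\ne W_j)^r\le K\eps$. Hence
\[
\P(W_j\ne0)\le\frac1{16r}+m2^{-m}\le\frac1{8r}.
\]
For each such $j$, let $F_j$ be the set of $r$-tuples with at least one entry in $\{W_j\ne0\}$. Then $\P^r(F_j)\le\frac18$, and $\{Y_m\in A\}^r$ is contained in the union of $F_j$ and at most $K$ of the $E_k$.

Draw $m$ independent points of the probability space, and condition on the event $Q$ for their values of $Y_m$. These values form a clique $A$ with $|A|\le m$. Divide the points into $2Kv$ consecutive $r$-tuples, all of which lie in $\{Y_m\in A\}^r$. Then either one of the $F_j$ contains $Kv$ of these tuples, or one of the $E_k$ contains $v$ of them.

Apply Lemma~\ref{lem:quasi} with $f$ the conditional probability of $F_j$, or of $E_k$, given the $r$ values of $Y_m$. A union bound gives
\[
1\le4|J|\binom{2Kv}{Kv}8^{-(Kv-1)}+4\binom{2Kv}{v}\sum_k\P^r(E_k)^{v-1}
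\le32|J|\,2^{-Kv}+4(2eK)^v\eps^{v-1-t}\sum_k\P^r(E_k)^t .
\]
Since $2eK\eps<1$, the right side tends to $0$ as $v\to\infty$. This is a contradiction. \qed

\section{Proof of Theorem~\ref{thm:moments} (No fixed order of moments suffices)}\label{sec:moments}

We match moments by polynomial interpolation. A related use of polynomials, for unions of events, appears in \citet{LN}.

\paragraph{Construction.}
For $0<\eta<1/(2k)$, let $L_y$ be the Lagrange basis polynomials for the nodes $y\in\{\eta,\frac1k,\frac2k,\dots,1\}$. The signed measure $\rho:=\sum_yL_y(0)\delta_y$ satisfies $\int f\,d\rho=f(0)$ whenever $\deg f\le k$. We have $L_\eta(0)>0$, and $L_y(0)=O_k(\eta)$ at the other nodes. So the negative part $\rho^-$ has mass $b=O_k(\eta)$. The probability measures
\[
\alpha:=\frac{\delta_0+\rho^-}{1+b},\qquad\alpha':=\frac{\rho^+}{1+b}
\]
have the same first $k$ moments. Moreover $\alpha(\{0\})\ge1-b$, while $\alpha'$ is supported on $[\eta,1]$.

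Both $\mu$ and $\nu$ consist of independent blocks indexed by $m\ge1$. Block $m$ has a parameter $\eta=\eta_m$, chosen below, and $d=\lceil m\eta^{-m}\rceil$ coordinates. To generate it, draw $\vartheta$ from $\alpha$ (for $\mu$) or from $\alpha'$ (for $\nu$), and then draw $d$ independent Bernoulli$(\vartheta)$ variables. Given $\vartheta$, the probability of a pattern on at most $k$ coordinates is a polynomial in $\vartheta$ of degree at most $k$. Hence $\mu$ and $\nu$ have the same $k$-dimensional marginals.

\paragraph{The deviation under $\mu$.}
Block $m$ is nonzero with probability at most $b$. By this observation, and by Bernstein's inequality with a union bound, its expected maximal deviation is at most
\[
\min\Big\{2b,\ C\sqrt{\frac{b\log(2d)}{n}}+C\,\frac{\log(2d)}{n}\Big\}\le C'\sqrt{\frac{b\log(2d)}{n}} .
\]
For fixed $m$ and $k$, we have $b\log(2d)\to0$ as $\eta\to0$. Choose $\eta_m$ so that $b\le2^{-m}$ and the last bound is at most $2^{-m}/\sqrt n$. Summing over $m$ gives $\Delta_n(\mu)\le n^{-1/2}$.

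\paragraph{The deviation under $\nu$.}
Let $m\ge n$, and condition on the $n$ values of $\vartheta$ in block $m$. Each coordinate of the block equals $1$ in all $n$ samples with probability at least $\eta^m$, independently of the others. So some coordinate does so with probability at least $1-e^{-m}$. Its mean is at most $2^{-m}$, because the marginals agree with those of $\mu$. Letting $m\to\infty$ gives $\Delta_n(\nu)=1$. \qed

\section{Proof of Theorem~\ref{thm:cover} (Optimal covering-number bounds)}\label{sec:cover}

\paragraph{The lower bound.}
If $\Ncal_\xi(\eps)=\infty$, there is an infinite $\eps$-separated set. Let $V$ be any infinite subset of it, and let $B$ be the set of $x$ for which both $V^{x,0}$ and $V^{x,1}$ are infinite. Let $f_m(x)$ be the average of $x_i$ over the first $m$ elements of $V$. Then
\[
\E[2f_m(1-f_m)]\ge\eps(1-1/m).
\]
The integrand is at most $\frac12$ and tends to $0$ outside $B$, so $\mu(B)\ge2\eps$. By induction on the dimension, every such $V$ has $\dim_\eta V=\infty$ for all $\eta<2\eps$. Thus $\eps^*\ge2\eps$, and Theorem~\ref{thm:char} gives $\Delta_n\ge\Delta_\infty\ge\eps$.

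For sharpness, let $X_i=B_0B_i$, where $B_0\sim\operatorname{Bernoulli}(2a)$ and $B_1,B_2,\dots$ are fair coins, all independent. All distances between distinct indices equal $a$, and $\Delta_\infty=a$. This example and the measure $\nu$ of Theorem~\ref{thm:moments} also show that both bounds on $\Delta_\infty$ in Theorem~\ref{thm:char} are attained.

\paragraph{The upper bound.}
Fix a finite $I\subset\N$. Let $c(u)$ be the number of components of the graph on $I$ whose edges are the pairs with $\xi\le u$. Then $c(u)\le\Ncal_\xi(u/2)$. By Kruskal's algorithm, a minimum spanning tree of $I$ has length $\int_0^1(c(u)-1)\,du\le2C_\mu$. A depth-first traversal gives a path of at most twice that length. Hence $L_\mu\le4C_\mu$.

Next, cut a shortest path through $I$ greedily into at most $1+L_\mu/u^2$ segments, each of internal length at most $u^2$. The minimum and the maximum of the coordinates in one segment differ with probability at most $u^2$. They therefore form a bracket of $L^2(\mu)$-size at most $u$. The bracketing maximal inequality \citep[Theorem 2.14.2]{vdVW} bounds the expected supremum of the empirical process of a $[0,1]$-valued class by a constant times $\int_0^1\sqrt{1+\log N_{[\,]}(u)}\,du$, where $N_{[\,]}$ is the $L^2$ bracketing number. So
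\[
\sqrt n\,\E\max_{i\in I}|\hat p_i-p_i|\lesssim\int_0^1\sqrt{1+\log(1+L_\mu/u^2)}\,du\lesssim\sqrt{\log(2+L_\mu)} .
\]
Letting $I\uparrow\N$ proves (ii).

For $d\ge2$ independent fair coins, $L_\mu\asymp C_\mu\asymp d$ and $\Delta_n\asymp1\wedge\sqrt{\log d/n}$, so the bound is sharp up to a constant. It also applies beyond $C_\mu<\infty$: for $X_t=\one[Y\le t]$, with $Y$ uniform on $[0,1]$ and $t$ rational, $L_\mu=1$ while $C_\mu=\infty$. \qed

\end{document}
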